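\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\calG}{\mathcal{G}}

\title{Stability of Longest-Queue Scheduling\\ for Two Groups of Two Queues via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open multiclass queueing networks in which each server works on the longest queue of its group. Pedarsani and Walrand proved that this policy is throughput-optimal for two groups of two queues with arbitrary routing. We give a short proof of their theorem. Once the two workloads are scaled to be weighted averages of the queue lengths, their difference obeys a maximum principle. This replaces the determinant calculation of the original proof, and one inequality replaces its boundary subcases. The proof also gives the exact worst-case draining time of the fluid model, which no other policy can improve.
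\end{abstract}

\section{Introduction}\label{sec:intro}

We study networks whose queues are divided into groups, with one server per group. Under longest-queue (LQ) scheduling, each server works on a longest queue of its own group, so it needs to know neither the rates nor the routing. A policy is throughput-optimal if it is stable whenever every server has utilization below one. Keeping the servers busy does not guarantee this: Lu and Kumar \cite{LK91} and Rybko and Stolyar \cite{RS92} found unstable priority policies with only two groups of two queues.

In \cite{PW16}, Pedarsani and Walrand prove as their main result that LQ scheduling is throughput-optimal for all networks of that size. They work in the fluid model, and their Lyapunov function is the maximum of the first server's workload and $\beta$ times the second's. The weight $\beta$ has to lie in a certain interval. To show that the interval is non-empty, they reduce to four inequalities among the entries of the inverse of a $4\times4$ matrix, and prove these with a computed determinant identity and the positivity of minors of M-matrices. When a group is empty, they then split the drift analysis three ways according to the sign of another determinant, and further according to which queue is longer.

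We know of no later simplification of that proof. Among related works, Dimakis and Walrand \cite{DW06} and Baharian and Tezcan \cite{BT11} give stability conditions for longest-queue-first scheduling in other models. In \cite{BDW21}, Bramson, D'Auria and Walton show that the policy is not throughput-optimal in general networks. In \cite{ZGH23}, Zhao, Gurvich and Hasenbein give sufficient conditions for all queue-ratio policies to be stable. That family contains LQ scheduling but also the priority policies, so their conditions are in general more restrictive than utilization below one.

Our proof retains two ingredients of \cite{PW16}. One is the use of a maximum of workloads, a kind of Lyapunov function that goes back to Botvich and Zamyatin \cite{BZ92} and Dai and Weiss \cite{DW96}. The other is the observation that, when only one group is occupied, its longer queue decreases and its shorter queue does not. The new step is to scale both workloads so that their coefficients sum to one, and to apply the usual maximum principle for Markov chains to the difference. The largest coefficient of the difference must belong to one group and the smallest to the other, and this is all that we need to know about the routing. There is no interval of weights to construct, no determinant, and no subcase. The only outside facts used are that a Lipschitz function is differentiable almost everywhere and is the integral of its derivative. We do not treat the second policy of \cite{PW16}, longest-dominating-queue scheduling.

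Vectors are columns and, like matrices, are printed in bold. The superscript $T$ is the transpose, $\succeq$ is the entrywise order, and $\bzero$ and $\bone$ are the vectors of zeros and ones. We write $\max\bh$ and $\min\bh$ for the largest and smallest entries of $\bh$, and $\|\bX\|=\max_i|X_i|$.

Section \ref{sec:prob} describes the model and the workloads. Section \ref{sec:LQ} states and proves the theorem, and closes with two observations on its sharpness.

\section{Problem definition and network model}\label{sec:prob}

This section recalls the fluid model and the utilization condition, in the setting of \cite{PW16}.

\subsection{Network model}

There are $K$ queues, partitioned into groups $\calG_1,\dots,\calG_J$. Queue $i$ has exogenous arrival rate $\lambda_i\geq0$ and service rate $\mu_i>0$, and $\bM=\operatorname{diag}(\bmu)$. A job served at queue $i$ moves to queue $k$ with probability $r_{ik}$, so the routing matrix $\bR=[r_{ik}]$ is non-negative with row sums at most one. The network is open, meaning that $(\bI-\bR)^{-1}=\sum_{n\geq0}\bR^n$ converges. The routing is otherwise arbitrary. In particular, it may have cycles and self-loops, and $(\bI-\bR)^{-1}$ may have zero entries.

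Write $X_i(t)$ for the fluid level of queue $i$ and $T_i(t)$ for the service time it receives in $[0,t]$. A \emph{fluid solution} is a pair of Lipschitz functions $(\bX,\bT)$ on $[0,\infty)$ with $\bT(0)=\bzero$ and
\begin{equation}\label{eq:fluid}
\bX(t)=\bX(0)+\blambda t-(\bI-\bR^T)\bM\bT(t)\succeq\bzero,
\end{equation}
such that $\dot T_i\geq0$ and $\sum_{i\in\calG_j}\dot T_i\leq1$ almost everywhere. A scheduling policy imposes further conditions on $\bT$.

We call the network \emph{stable} under a policy if there is a finite time after which all fluid solutions for that policy with $\|\bX(0)\|\leq1$ are zero. This is the property proved in \cite{PW16}. As in that paper, we refer to \cite{dai95} for the standard passage from the fluid model to the stochastic network.

\subsection{Utilization condition}

The total arrival rates are $\bnu=(\bI-\bR^T)^{-1}\blambda$, and the utilization condition reads
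\begin{equation}\label{eq:util}
\rho_j:=\sum_{i\in\calG_j}\frac{\nu_i}{\mu_i}<1,\qquad j=1,\dots,J.
\end{equation}
Let $\bmm_j$ be the vector with $i$th entry $1/\mu_i$ for $i\in\calG_j$ and $0$ otherwise, and let $\bw_j=(\bI-\bR)^{-1}\bmm_j$. The $i$th entry of $\bw_j$ is the expected work that a job at queue $i$ still requires from server $j$. We have
\begin{equation}\label{eq:w}
\bw_j-\bR\bw_j=\bmm_j,\qquad \bw_j\succeq\bmm_j\succeq\bzero.
\end{equation}
Since $\bw_j^T\blambda=\bmm_j^T\bnu=\rho_j$, multiplying \eqref{eq:fluid} by $\bw_j^T$ gives the workload equation
\begin{equation}\label{eq:work}
\bw_j^T\bX(t)=\bw_j^T\bX(0)+\rho_jt-\sum_{i\in\calG_j}T_i(t).
\end{equation}

\section{LQ scheduling}\label{sec:LQ}

We now add the equations of the policy and prove stability for two groups of two queues.

\subsection{Main result for LQ scheduling}

Call a group empty if all of its fluid levels are zero. Under LQ scheduling, for almost every $t$,
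\begin{align}
\sum_{i\in\calG_j}\dot T_i(t)&=1 &&\text{if group $j$ is non-empty at time $t$,}\label{eq:busy}\\
\dot T_i(t)&=0 &&\text{if $X_i(t)<X_k(t)$ for some $k$ in the same group as $i$.}\label{eq:lq}
\end{align}
Both conditions follow from the LQ equations of \cite{PW16}, and they allow ties to be broken in any way. Set
\[
s_j=\bw_j^T\bone>0,\qquad \tau=\max_j\frac{s_j}{1-\rho_j}.
\]
The following is Theorem 1 of \cite{PW16}, with an explicit draining time added.

\begin{thm}\label{thm:main}
Let $\calG_1=\{1,2\}$ and $\calG_2=\{3,4\}$ be the groups of an open network that satisfies \eqref{eq:util}. Then the network is stable under LQ scheduling. More precisely, every LQ fluid solution has $\bX(t)=\bzero$ for all $t\geq\tau\|\bX(0)\|$.
\end{thm}

The Lyapunov function is
\[
V(t)=\max\bigl(f_1(t),f_2(t)\bigr),\qquad\text{where } f_j(t)=\bw_j^T\bX(t)/s_j.
\]
Each $f_j$ is a weighted average of the four fluid levels, with positive weights on $\calG_j$ by \eqref{eq:w}. Hence $0\leq V\leq\|\bX\|$, and $V=0$ only if $\bX=\bzero$. To compare the two averages, write
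\[
f_1-f_2=\bh^T\bX,\qquad\text{where } \bh=\bw_1/s_1-\bw_2/s_2.
\]

\begin{lem}\label{lem:h}
We have $h_1+h_2>0>h_3+h_4$.
\end{lem}

\begin{proof}
The entries of $\bh$ sum to zero, so $\min\bh\leq0\leq\max\bh$. Each entry of $\bR\bh$ is a convex combination of $0$ and the entries of $\bh$, and therefore lies between $\min\bh$ and $\max\bh$. By \eqref{eq:w}, $\bh-\bR\bh=\bmm_1/s_1-\bmm_2/s_2$, which is positive on $\calG_1$ and negative on $\calG_2$. Thus
\[
h_1,h_2>\min\bh\qquad\text{and}\qquad h_3,h_4<\max\bh.
\]
So the maximum is one of $h_1,h_2$, the minimum is one of $h_3,h_4$, and
\[
h_1+h_2>\max\bh+\min\bh>h_3+h_4.
\]
The two outer terms add up to zero, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $t>0$ regular if $\bX$, $\bT$ and $V$ are differentiable at $t$ and \eqref{eq:busy} and \eqref{eq:lq} hold there. These functions are Lipschitz, so almost every $t$ is regular. Fix a regular $t$ with $\bX(t)\neq\bzero$. We claim that $\dot V(t)\leq-1/\tau$.

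The lemma is symmetric in the two groups, so assume $f_1(t)\geq f_2(t)$. The non-negative function $V-f_1$ vanishes at $t$, so $\dot V=\dot f_1$ there. By \eqref{eq:work} and \eqref{eq:busy},
\begin{equation}\label{eq:drift}
\dot f_j=-(1-\rho_j)/s_j\leq-1/\tau\qquad\text{if group $j$ is non-empty.}
\end{equation}
This proves the claim unless group 1 is empty.

If group 1 is empty, the non-negative functions $X_1$ and $X_2$ vanish at $t$, so $\dot X_1=\dot X_2=0$. Label the queues of group 2 so that $X_3(t)\geq X_4(t)$. Then $X_3>0$, and since $h_3<-h_4$ by Lemma \ref{lem:h},
\[
0\leq f_1-f_2=h_3X_3+h_4X_4<-h_4(X_3-X_4).
\]
This forces $X_3>X_4$ and $h_4<0$, and the first inequality then gives $h_3\geq0$. By \eqref{eq:lq}, queue 4 is not served, so $\dot X_4\geq0$. The weighted average $f_2$ has negative derivative by \eqref{eq:drift}, so some queue has negative derivative, and this can only be queue 3. Therefore
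\[
\dot V=\dot f_1=\dot f_2+h_3\dot X_3+h_4\dot X_4\leq\dot f_2\leq-1/\tau,
\]
as claimed.

At a regular time with $\bX=\bzero$, the non-negative function $V$ vanishes, so $\dot V=0$. Hence $V$ is non-increasing. If $V(t)>0$, then $V$ is positive on all of $[0,t]$, and integrating the claim gives $t<\tau V(0)\leq\tau\|\bX(0)\|$.
\end{proof}

\subsection{Sharpness}

The proof is complete. We add two observations on the limits of the theorem.

First, no policy achieves a smaller constant than $\tau$. If $\bX(0)=\bone$, then \eqref{eq:work} gives $\bw_j^T\bX(t)\geq s_j-(1-\rho_j)t$ for every fluid solution and both $j$, so the network cannot be empty before time $\tau$. Thus LQ scheduling drains four equal queues in the least possible time.

Second, the theorem fails if one group gets a third queue. The example is a small version of the network of \cite{BDW21}, in which the entry queues of the Rybko--Stolyar network are split into parallel copies. Take $\calG_1=\{1,2\}$, $\calG_2=\{3,4,5\}$,
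\[
\blambda=[4,0,0,2,2]^T,\qquad\bmu=[40,5,5,60,60]^T,\qquad r_{13}=r_{42}=r_{52}=1,
\]
and all other $r_{ik}=0$. Then $\rho_1=9/10$ and $\rho_2=13/15$. Each row below describes an interval of constant service rates on which \eqref{eq:fluid}, \eqref{eq:busy} and \eqref{eq:lq} hold.
\[
\begin{array}{cccc}
\text{initial }\bX & \text{rates }\mu_i\dot T_i & \dot\bX & \text{duration}\\ \hline
(60,60,0,0,0) & (8,4,5,0,0) & (-4,-4,3,2,2) & 15\\
(0,0,45,30,30) & (4,0,5,0,0) & (0,0,-1,2,2) & 5\\
(0,0,40,40,40) & (0,5,4,6,6) & (4,7,-4,-4,-4) & 10\\
(40,70,0,0,0) & (0,5,0,2,2) & (4,-1,0,0,0) & 6
\end{array}
\]
Each interval ends where the next begins, and the last ends at $(64,64,0,0,0)$. Repeating the cycle, with levels and durations multiplied by $16/15$ each time, gives an unbounded LQ fluid solution. This statement concerns the fluid model only; we do not claim transience of the stochastic network.

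\end{document}
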